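\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\hook}{{\upharpoonright}}
\newcommand{\Me}{\mathcal M}
\newcommand{\Null}{\mathcal N}
\newcommand{\Kb}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\mfb}{\mathfrak b}
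\newcommand{\mfc}{\mathfrak c}
\newcommand{\mfd}{\mathfrak d}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\title[Twelve Higher Dimensional Cardinal Characteristics]{Twelve Different Higher Dimensional Cardinal Characteristics for Sets of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Switzer introduced 18 cardinal characteristics for functions $f:\baire\to\baire$, arranged them in a higher dimensional Cicho\'n diagram, and asked how many of them can differ simultaneously. A theorem of Brendle and Switzer leaves room for at most twelve values. We show that twelve is the answer. Relative to $\ZFC$ alone, it is consistent that these cardinals take the values $\aleph_1,\dots,\aleph_{12}$. In particular, all inequalities of the diagram which are not provable equalities can be strict in one model. The main forcing notion is built from the fixed points of finitely additive endomorphisms of complete Boolean algebras.
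\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be one of the relations $\in^*$, $\leq^*$, $\neq^*$ of eventual capture by a slalom, eventual domination and eventual difference. Let $\I$ be one of the ideals $\Kb$, $\Me$, $\Null$ of $\leq^*$-bounded, meager and null subsets of $\baire$. For functions $f$ and $g$ on $\baire$, write $f\,R_\I\,g$ if $\{x \mid \neg\, f(x)\,R\,g(x)\}\in\I$. Here $f$ takes values in $\baire$, and so does $g$ unless $R$ is $\in^*$, in which case its values are slaloms. The least size of a set of functions with no common $R_\I$-bound is denoted $\mfb(R_\I)$. The least size of a set containing an $R_\I$-bound for every function is denoted $\mfd(R_\I)$.

These 18 cardinals were introduced by Switzer \cite{Sw}. His main theorem, the higher dimensional Cicho\'n diagram, consists of the inequalities
\begin{gather*}
\mfb(\in^*_\I)\leq\mfb(\leq^*_\I)\leq\mfb(\neq^*_\I)\leq\mfd(\in^*_\I),\qquad
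\mfb(\in^*_\I)\leq\mfd(\neq^*_\I)\leq\mfd(\leq^*_\I)\leq\mfd(\in^*_\I),\\
\mfb(\leq^*_\I)\leq\mfd(\leq^*_\I),\qquad \mfb(R_\Kb)\leq\mfb(R_\Me),\qquad \mfd(R_\Me)\leq\mfd(R_\Kb).
\end{gather*}
He asked how many of the cardinals can be different at the same time \cite[Question 2]{Sw}.

Brendle and Switzer \cite[Main Theorem 1.4]{BS} proved that $\mfd(R_\Kb)=\mfd(R_\Me)=\mfd(R_\Null)$ for each $R$, so the answer is at most twelve. They also showed that only two values can occur under $\CH$, which holds in the models of \cite{Sw}, and they separated many pairs in models of $\neg\CH$. For instance, they found four values in the random model. They left open whether the three bounding numbers for $\neq^*$ can be pairwise different \cite[Section 4.2]{BS}. Our main theorem answers both questions, with the least possible values.

\begin{theorem}\label{main}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the following equalities, where $\I$ is any of $\Kb$, $\Me$, $\Null$:
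\[
\begin{array}{llll}
\mfb(\in^*_\Kb)=\aleph_1,&\mfb(\in^*_\Me)=\aleph_2,&\mfb(\in^*_\Null)=\aleph_3,&\quad\mfd(\in^*_\I)=\aleph_{12},\\[3pt]
\mfb(\leq^*_\Kb)=\aleph_4,&\mfb(\leq^*_\Me)=\aleph_5,&\mfb(\leq^*_\Null)=\aleph_6,&\quad\mfd(\leq^*_\I)=\aleph_{11},\\[3pt]
\mfb(\neq^*_\Kb)=\aleph_7,&\mfb(\neq^*_\Me)=\aleph_8,&\mfb(\neq^*_\Null)=\aleph_9,&\quad\mfd(\neq^*_\I)=\aleph_{10}.
\end{array}
\]
\end{theorem}

This is an instance of a more flexible statement.

\begin{theorem}[$\GCH$]\label{general}
Let
\[
\aleph_1=\theta_1\leq\nu_1<\theta_2<\nu_2<\theta_3<\nu_3<\delta_3\leq\delta_2\leq\delta_1
\]
be regular cardinals. Assume that $\theta_3$ is the successor of a regular cardinal and that $\square_{\theta_2}$ holds. Then there is a cofinality preserving forcing extension in which $\mfc=\nu_3$ and the higher dimensional cardinals are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
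R&\mfb(R_\Kb)&\mfb(R_\Me)&\mfb(R_\Null)&\mfd(R_\I)\\ \hline
\in^*&\aleph_1&\aleph_2&\nu_1^+&\delta_1\\
\leq^*&\theta_2^+&\theta_2^{++}&\nu_2^+&\delta_2\\
\neq^*&\theta_3&\theta_3^+&\nu_3^+&\delta_3
\end{array}
\]
\end{theorem}

Theorem \ref{main} follows by forcing over $L$ with
\[
(\nu_1,\theta_2,\nu_2,\theta_3,\nu_3,\delta_3,\delta_2,\delta_1)=(\aleph_2,\aleph_3,\aleph_5,\aleph_7,\aleph_8,\aleph_{10},\aleph_{11},\aleph_{12}).
\]

The main difficulty is that the nine bounding numbers can only be distinct when $\add(\Null)=\cov(\Null)=\cov(\Me)<\mfb$, see Proposition \ref{necessary}. This excludes the usual finite support iterations, which add Cohen reals cofinally often, and the usual countable support iterations give $\mfc\leq\aleph_2$. The closest earlier method is that of Brendle's shattered iterations \cite{Sh}. It gives $\aleph_1<\cov(\Me)<\non(\Me)$, but in models where $\cov(\Null)=\non(\Me)$.

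We use a finite support iteration only as an ambient algebra, and force with a subalgebra in which infinite joins are computed differently. This subalgebra is the union of a chain of algebras of the form $\{a\mid W(a)=a\}$, where $W$ is an endomorphism that need not preserve infinite joins. Keeping track of certain joins which $W$ does preserve gives reals that are eventually different from reals added at later stages.

Several ingredients come from earlier work. The ambient algebra is a non-linear iteration in the sense of Hechler \cite{He}. Our coherent retractions play the role of the coherent ultrafilters of Blass and Shelah \cite{BlSh}, and they are built along a version of Todor\v{c}evi\'c's function $\rho$ from \cite{To}. In Section 4 we use the submodel method of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}. The connection between $\mfd(R_\I)$ and the cofinalities of spaces $\theta^{\mfc}$ is from \cite{BS}; see also \cite{Deg} for forcing results about these cofinalities.

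Section 2 contains the $\ZFC$ estimates. Section 3 constructs the main forcing notion, and Section 4 proves Theorem \ref{general}. Section 5 lists some questions.

Our notation follows \cite{BJ} and \cite{Je}. A slalom is a function $s:\omega\to[\omega]^{<\omega}$ with $|s(n)|\leq n$. We write $\mfb(R)$ for the least size of an $R$-unbounded subset of $\baire$. Thus $\mfb(\in^*)=\add(\Null)$, $\mfb(\leq^*)=\mfb$ and $\mfb(\neq^*)=\non(\Me)$, and also $\cov(\Kb)=\mfd$, see \cite[Chapter 2]{BJ}. When constructing null sets or random reals we work in $2^\omega$, with its usual measure $\mu$ and basic clopen sets $O_s$. The results transfer to $\baire$ by a Borel isomorphism preserving null sets.

A \emph{homomorphism} of Boolean algebras is only required to preserve the finite operations. A \emph{retraction} is a homomorphism onto a subalgebra which is the identity on that subalgebra. We need the following two classical results.

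\begin{fact}[Sikorski, see {\cite[Section 5]{Ko}}]\label{sik}
Let $A_1,\dots,A_n$ be subalgebras of a Boolean algebra $A$, and let $h_k:A_k\to B$ be homomorphisms into a complete Boolean algebra. Suppose that $\bigwedge_k h_k(a_k)=0$ whenever $a_k\in A_k$ and $\bigwedge_k a_k=0$. Then the $h_k$ have a common extension to a homomorphism $A\to B$.
\end{fact}

\begin{fact}[Todor\v{c}evi\'c \cite{To}]\label{color}
If $\sigma$ is the successor of a regular cardinal and $0<\chi\leq\sigma$, then there is $c:[\sigma]^2\to\chi$ which takes all $\chi$ values on $[Z]^2$ for every $Z\in[\sigma]^\sigma$.
\end{fact}

\section{$\ZFC$ Estimates for the Bounding Numbers}

A \emph{$(\chi,\theta)$-Rothberger family} for $\I$ is a sequence of $\chi$ members of $\I$ such that every real belongs to all but fewer than $\theta$ of them. Our lower bounds come from the following known results.

\begin{fact}[{\cite[Proposition 3.1]{Sw}, \cite[Section 3]{BS}}]\label{known}
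We have $\mfb(R)\leq\mfb(R_\I)$, with equality if $\mfb(R)<\cov(\I)$. If there is a $(\chi,\mfb(R))$-Rothberger family for $\I$, then $\mfb(R_\I)>\chi$.
\end{fact}

In our model $2^{\aleph_1}$ will be the largest of the twelve values, so we need upper bounds which do not involve exponentiation.

\begin{lemma}\label{upper}
Let $\sigma$ be the successor of a regular cardinal, with $\mfb(R)\leq\sigma\leq\mfc$. Assume the following.
\begin{enumerate}
\item There is a family $\mathcal Y\subseteq[\baire]^\mfc$ of size at most $\mfc$ with this property. For every sequence $\langle A_\xi\mid\xi<\sigma\rangle$ in $\I$ there is $Z\in[\sigma]^\sigma$ such that, whenever $Z'\subseteq Z$ has size at most $\mfb(R)$, some $Y\in\mathcal Y$ is disjoint from $\bigcup_{\xi\in Z'}A_\xi$.
\item Either $\mfb(R)<\sigma$, or there are $\chi<\sigma$ and reals $x_{i,\xi}$, for $i<\chi$ and $\xi<\sigma$, such that for every $y$ there is an $i$ with $\neg\, x_{i,\xi}\,R\,y$ for all sufficiently large $\xi$.
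\end{enumerate}
Then $\mfb(R_\I)\leq\sigma$.
\end{lemma}

\begin{proof}
If $\mfb(R)<\sigma$, let $\chi=\mfb(R)$, take an $R$-unbounded set $\{x_i\mid i<\chi\}$ and put $x_{i,\xi}=x_i$. So in either case we have a matrix as in (2) with at most $\mfb(R)$ different entries. Let $c:[\sigma]^2\to\chi$ be as in Fact \ref{color}. By a recursion of length at most $\mfc$, choose pairwise distinct points $w_{Y,\gamma}\in Y$ for $Y\in\mathcal Y$ and $\gamma<\sigma$. For $\xi<\sigma$ let $f_\xi$ be any function with
\[
f_\xi(w_{Y,\gamma})=x_{c(\gamma,\xi),\xi}\qquad(Y\in\mathcal Y,\ \gamma<\xi).
\]
Suppose $g$ is an $R_\I$-bound for all $f_\xi$. Apply (1) to the sets $A_\xi=\{w\mid\neg\, f_\xi(w)\,R\,g(w)\}$ to get $Z$.

We claim that for some $\gamma\in Z$ the set $U_\gamma=\{x_{c(\gamma,\xi),\xi}\mid\gamma<\xi\in Z\}$ is $R$-unbounded. Otherwise for each $\gamma\in Z$ there are $i_\gamma<\chi$ and $\xi_\gamma<\sigma$ such that $c(\gamma,\xi)\neq i_\gamma$ for all $\xi\in Z$ above $\xi_\gamma$. Thin out $Z$ to a set of size $\sigma$ on which $i_\gamma$ is constant and on which $\gamma<\xi$ implies $\xi_\gamma<\xi$. Then $c$ omits a value on this set, a contradiction.

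Fix such a $\gamma$. Since $|U_\gamma|\leq\mfb(R)$, all members of $U_\gamma$ arise from indices $\xi$ in some $Z'\subseteq Z$ of size at most $\mfb(R)$. If $Y\in\mathcal Y$ is disjoint from $\bigcup_{\xi\in Z'}A_\xi$, then $g(w_{Y,\gamma})$ bounds $U_\gamma$, which is impossible.
\end{proof}

\begin{remark}\label{scale}
Suppose $\mfb=\mfd=\theta$ and $\langle d_\xi\mid\xi<\theta\rangle$ is a scale. The sets $\{x\mid x\leq^*d_\xi\}$ form a $(\theta,\theta)$-Rothberger family for $\Kb$. Their complements witness (1) for $\Kb$ and any regular $\sigma>\theta$.
\end{remark}

The next observation is not needed for the main theorem, but it explains the shape of the model.

\begin{proposition}\label{necessary}
If the nine cardinals $\mfb(R_\I)$ are pairwise different, then $\add(\Null)=\cov(\Null)=\cov(\Me)<\mfb$.
\end{proposition}

\begin{proof}
Let $\theta=\add(\Null)$, and suppose first that $\mfd=\theta$. If $\theta<\mfc$, then $\mfb(\in^*_\Kb)=\mfb(\leq^*_\Kb)=\theta^+$ by the three preceding statements. If $\theta=\mfc$, let $\beta$ be the bounding number of the functions $\baire\to\theta$ ordered modulo $\Kb$. There is a $\theta$-sequence of slaloms such that each real is captured by a final segment of it, so $\beta\leq\mfb(\in^*_\Kb)$. A scale shows that $\mfb(\leq^*_\Kb)\leq\beta$. Again the two cardinals coincide.

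Hence $\mfd>\theta$, and $\mfb(\in^*_\Kb)=\theta$ by Fact \ref{known}. By the same fact, $\cov(\Null)>\theta$, $\cov(\Me)>\theta$ and $\mfb=\theta$ would give the value $\theta$ to $\mfb(\in^*_\Null)$, $\mfb(\in^*_\Me)$ and $\mfb(\leq^*_\Kb)$ respectively.
\end{proof}

\section{Forcing with Algebras of Fixed Points}

From now on assume the hypotheses of Theorem \ref{general}, and put
\[
\kappa=\theta_0=\theta_2,\qquad \tau=\theta_3,\qquad \nu=\nu_3,\qquad \lambda=\nu^{++}.
\]
Let $C_0=\kappa^+\subseteq\lambda$. Choose sets $C_1,C_2,C_3$, disjoint from each other and from $\lambda$, with $|C_l|=\nu_l$. Call $t\subseteq C_0\cup\dots\cup C_3$ \emph{small} if $|t\cap C_l|<\theta_l$ for all $l\leq3$. Countable unions of small sets are small. Consider the coordinatewise ordered directed sets
\[
T_\Me=\kappa\times[C_0]^{<\kappa},\qquad T_\Null=\kappa\times\prod_{l\leq3}[C_l]^{<\theta_l}.
\]
We identify the elements of $T_\Null$ with pairs $(\xi,t)$ where $t$ is small. The goal of this section is the following result.

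\begin{proposition}\label{big}
There is a ccc complete Boolean algebra $\A$ with the following properties, where $\dot x$ ranges over the names for reals.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are names $\dot d_\xi$ for $\xi<\kappa$ such that for each $\dot x$ we have $\Vdash\dot x\leq^*\dot d_\xi$ for all sufficiently large $\xi$.
\item There are names $\dot g_\alpha$ for $\alpha<\lambda$ such that each set $E(\dot x)=\{\alpha\mid{}\nVdash\dot x\neq^*\dot g_\alpha\}$ satisfies $|E(\dot x)|\leq\nu$ and $|E(\dot x)\cap\kappa^+|<\kappa$.
\item For $l=1,2,3$ there are names $\dot H_\gamma$, for $\gamma\in C_l$, for Borel null sets such that for each $\dot x$ we have $\Vdash\dot x\in\dot H_\gamma$ for all but fewer than $\theta_l$ many $\gamma\in C_l$.
\item Let $\I$ be $\Me$ or $\Null$. Each name for a Borel set in $\I$ can be given a label in $T_\I$ in such a way that, for any family of at most $\nu$ names whose labels are bounded in $T_\I$, it is forced that at least $\nu$ reals lie outside the union of the family.
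\end{enumerate}
\end{proposition}

\subsection{Iterations with Memory and Coherent Retractions}

We use finite support iterations in which each index $j$ has a \emph{memory} $m(j)$. This is a set of earlier indices such that $m(i)\subseteq m(j)$ for $i\in m(j)$. A set $L$ of indices is \emph{closed} if $m(j)\subseteq L$ for all $j\in L$. The iterand $\dot\Q_j$ is a $\PP_{m(j)}$-name. For closed $L$, a condition in $\PP_L$ is a finite function $p$ with $\dom(p)\subseteq L$ such that each $p(j)$ is a $\PP_{m(j)}$-name for an element of $\dot\Q_j$. We let $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q\hook m(j)\Vdash q(j)\leq p(j)$ for all $j\in\dom(p)$. Let $\B_L$ be the completion of $\PP_L$.

If $p$ is any condition and $q\in\PP_L$ extends $p\hook L$, then $q$ together with the rest of $p$ extends both $p$ and $q$. So $\B_L$ is a complete subalgebra of $\B_{L'}$ when $L\subseteq L'$. Moreover, if $\pi_L(a)$ denotes the least element of $\B_L$ above $a$, then $\pi_L(p)=p\hook L$. Since $\pi_L$ preserves joins, any two closed sets satisfy
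\begin{equation}\label{correct}
\pi_{L_1}[\B_{L_2}]\subseteq\B_{L_1\cap L_2}.
\end{equation}
This property is called correctness in \cite{Sh}.

The iterands will be Cohen forcing, measure algebras, and the atomic forcing which chooses one element $z_j$ of $\omega^{<\omega}$. An index of the last kind is a \emph{stem index}. These iterands remain ccc in every extension, so each $\B_L$ is ccc. Boolean values in the algebras $\B_L$ are written $[\,\cdot\,]$. \emph{The symbols $\bigvee$ and $\bigwedge$ always refer to these algebras.}

The iteration begins with $\Lambda_0=\lambda\cup C_1\cup C_2\cup C_3$. These indices have empty memory. Those in $\lambda$ are stem indices, and the others carry Cohen forcing. Further indices will be added in such a way that
\[
\tr(j)=(m(j)\cup\{j\})\cap(C_0\cup\dots\cup C_3)
\]
is always small. For closed $L$, small $t$ and $X\subseteq\kappa^+$, define the closed sets
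\[
L[t]=\{j\in L\mid\tr(j)\subseteq t\},\qquad L^X=\{j\in L\mid\tr(j)\cap\kappa^+\subseteq X\},
\]
and write $\B_L^X$ for $\B_{L^X}$. Note that $L^X\cap L^Y=L^{X\cap Y}$. By the ccc, every countable subset of $\B_L$ is contained in $\B_{L[t]}$ for some small $t$. Until the end of Subsection 3.2, $L$ and $L'$ are closed sets containing $\Lambda_0$.

The square principle is used only for the next lemma, which is a form of a construction from \cite[Section 2]{To}.

\begin{lemma}\label{rho}
There are sets $X(\alpha,i)$, for $\alpha<\kappa^+$ and $i<\kappa$, such that:
\begin{enumerate}
\item $X(\alpha,i)$ is a topologically closed set of ordinals of size less than $\kappa$ with maximum $\alpha$;
\item $X(\alpha,i)$ increases with $i$, and $\bigcup_iX(\alpha,i)=\alpha+1$;
\item if $\gamma\in X(\alpha,i)$, then $X(\gamma,i)=X(\alpha,i)\cap(\gamma+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
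Let $\langle\Gamma_\alpha\mid\alpha<\kappa^+\rangle$ be a $\square_\kappa$-sequence, with $\Gamma_0=\emptyset$ and $\Gamma_{\alpha+1}=\{\alpha\}$. We proceed by recursion on $\alpha$. Let $\Gamma(\alpha,i)$ be the longest initial segment of $\Gamma_\alpha$ of order type at most $i+1$ in which any two elements $\gamma<\gamma'$ satisfy $\gamma\in X(\gamma',i)$. Put
\[
X(\alpha,i)=\{\alpha\}\cup\bigcup\{X(\gamma,i)\mid\gamma\in\Gamma(\alpha,i)\}.
\]
The sets in this union end extend one another, which gives (3). The size bound and (2) follow from the regularity of $\kappa$, since proper initial segments of $\Gamma_\alpha$ have size less than $\kappa$.

For closure it suffices to see that $\Gamma(\alpha,i)$ equals $\Gamma_\alpha$ or has a maximum. Otherwise it is $\Gamma_\alpha\cap\gamma=\Gamma_\gamma$ for a limit point $\gamma<\alpha$ of $\Gamma_\alpha$, and its order type is at most $i$. Then $\Gamma(\gamma,i)=\Gamma_\gamma\subseteq X(\gamma,i)$. So $\gamma$ could be added to $\Gamma(\alpha,i)$, a contradiction.
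\end{proof}

Let $\X$ consist of $\emptyset$ and the sets $X(\alpha,i)$. It is cofinal in $[\kappa^+]^{<\kappa}$. A homomorphism $W:\B_L\to\B_{L'}$ is \emph{coherent} if $W[\B_L^X]\subseteq\B_{L'}^X$ for all $X\in\X$. In the next lemma we also allow the indices in $L'\setminus L$ to carry atomic forcing notions of arbitrary size.

\begin{lemma}\label{retraction}
If $L\subseteq L'$, there is a coherent retraction $\rho:\B_{L'}\to\B_L$.

Suppose in addition that $L'=L\cup\{j\}$, that $X_*=\tr(j)\cap\kappa^+$, and that $\Phi\subseteq\B_{L'}^{X_*}$ is closed under finite meets, with $\pi_L(q)=1$ for all $q\in\Phi$. Then we may require that $\rho(q)=1$ for all $q\in\Phi$.
\end{lemma}

\begin{proof}
By Fact \ref{sik} there is a retraction $\rho_\emptyset:\B_{L'}^\emptyset\to\B_L^\emptyset$. By lexicographic recursion on $(\alpha,i)$ we choose retractions
\[
\rho_{\alpha,i}:\B_{L'}^{X(\alpha,i)}\to\B_L^{X(\alpha,i)}
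\]
which extend every map in the two chains
\[
\{\rho_\emptyset\}\cup\{\rho_{\gamma,i}\mid\gamma\in X(\alpha,i)\cap\alpha\}\quad\text{and}\quad\{\rho_\emptyset\}\cup\{\rho_{\alpha,k}\mid k<i\}.
\]
To see that this is possible, take $\rho_1$ from the first chain and $\rho_2$ from the second. Let $X_1,X_2\in\X$ be the associated sets and let $L_n=(L')^{X_n}$.

The two maps agree on $\B_{L_1\cap L_2}$. If $X_1\cap X_2$ is empty, this is because both extend $\rho_\emptyset$. Otherwise $X_1=X(\gamma,i)$ and $X_2=X(\alpha,k)$, so $X_1\cap X_2=X(\alpha,k)\cap(\gamma+1)$. This set has a maximum $\gamma'$ and equals $X(\gamma',k)$, and both maps extend $\rho_{\gamma',k}$.

Now suppose $a_n\in\B_{L_n}$, $e\in\B_L$ and $a_1\wedge a_2\wedge e=0$. Let $p\in\PP_L$ be below $e$. Since $\pi_{L_1\cup L_2}(p)=p\hook L_1\wedge p\hook L_2$, the elements $a_1\wedge p\hook L_1$ and $a_2\wedge p\hook L_2$ are disjoint. By \eqref{correct} they are separated by an element of $\B_{L_1\cap L_2}$. The maps agree on that element and $\rho_n$ fixes $p\hook L_n$, so $\rho_1(a_1)\wedge\rho_2(a_2)\wedge p=0$. As $p$ was arbitrary, $\rho_1(a_1)\wedge\rho_2(a_2)\wedge e=0$. Thus Fact \ref{sik} applies to the unions of the two chains and the identity on $\B_L^{X(\alpha,i)}$, and it gives $\rho_{\alpha,i}$.

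Any two of the maps $\rho_{\alpha,i}$ are extended by a third. Their union is therefore a homomorphism on a subalgebra containing $\B_L$. Any extension of it to a homomorphism $\B_{L'}\to\B_L$ is a coherent retraction.

For the additional statement, require that the map associated with $X\in\X$ send $\Phi$ to $1$ whenever $X_*\subseteq X$. This is automatic if it has to extend a map whose associated set contains $X_*$. Otherwise all the maps which it has to extend are identity maps on subalgebras of $\B_L^X$. In that case $\B_L^X$ embeds into the quotient of $\B_{L'}^X$ by the filter generated by $\Phi$, and Fact \ref{sik} gives a retraction of this quotient onto $\B_L^X$.
\end{proof}

This lemma provides a notion of limit. Given a directed set $I$, temporarily add an index $j$ with empty memory which chooses an element of $I$. Then $\B_{L\cup\{j\}}$ is the power $(\B_L)^I$. Apply the lemma with the filter generated by the sets $\{i\mid i\geq i_0\}$, and denote the resulting retraction by $\langle a_i\mid i\in I\rangle\mapsto\lim_ia_i$. It is a homomorphism with the following properties.
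\begin{itemize}
\item If $X\in\X$ and all $a_i$ are in $\B_L^X$, then so is $\lim_ia_i$.
\item If $a\leq a_i\leq b$ for all sufficiently large $i$, then $a\leq\lim_ia_i\leq b$.
\item If the elements $a_n$, for $n<\omega$, are pairwise disjoint, then $\lim_na_n=0$.
\end{itemize}
The last property holds because the limit is below $\bigvee_na_n$ and disjoint from each $a_n$. Limits of homomorphisms are taken pointwise, and are again homomorphisms.

\subsection{Tame Homomorphisms}

For a stem index $j$ and $k,v<\omega$ let
\[
z_j(k,v)=[\,k<|z_j|\text{ and }z_j(k)=v\,].
\]
An \emph{array} in $\B_L$ is a function $F:\omega\times\omega\to\B_L$ such that $F(k,v)\wedge F(k,w)=0$ for $v\neq w$. For $\alpha<\lambda$ put
\[
S_\alpha(F)=\bigvee_{k,v}z_\alpha(k,v)\wedge F(k,v).
\]
For a homomorphism $W:\B_L\to\B_{L'}$ write $WF$ for $W\circ F$, and let
\[
E(W,F)=\{\alpha<\lambda\mid W(S_\alpha(F))\neq S_\alpha(WF)\}.
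\]
Below $[z_\alpha=s]$, the element $S_\alpha(F)$ agrees with the finite join $\bigvee_{k<|s|}F(k,s(k))$. Consequently,
\begin{equation}\label{stems}
\text{if $W$ fixes $[z_\alpha=s]$ for all $s\in\omega^{<\omega}$, then $\alpha\notin E(W,F)$.}
\end{equation}

\begin{definition}
A coherent homomorphism $W:\B_L\to\B_{L'}$ is \emph{tame} if:
\begin{enumerate}[label=(T\arabic*)]
\item $W$ fixes each element of $\B_{C_1\cup C_2\cup C_3}$ and each $z_\alpha(k,v)$ with $\alpha<\lambda$;
\item $E(W,F)\cap\kappa^+\subseteq X$ whenever $X\in\X$ and $F$ is an array in $\B_L^X$;
\item $|E(W,F)|\leq\nu$ for every array $F$ in $\B_L$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{closure}
Inclusions and coherent retractions are tame, and so are compositions of tame maps. A limit of tame maps is coherent and satisfies \textup{(T1)} and \textup{(T2)}. It is tame if the index set has size at most $\nu$.
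\end{lemma}

\begin{proof}
The first assertion follows from \eqref{stems}. The others follow from the inclusions
\[
E(W'W,F)\subseteq E(W,F)\cup E(W',WF),\qquad E(\lim\nolimits_iW_i,F)\subseteq\bigcup_iE(W_i,F).
\]
The first inclusion is immediate. For the second, \eqref{stems} applied to the retraction $\lim$ gives $\lim_iS_\alpha(W_iF)=S_\alpha(\lim_iW_iF)$.
\end{proof}

Suppose $j\in L$ is a stem index which has empty memory and does not belong to the memory of any index in $L$. Then the elements of $\B_L$ are the families $\langle a_s\mid s\in\omega^{<\omega}\rangle$ in $\B_{L\setminus\{j\}}$. Define endomorphisms of $\B_L$ by
\[
e_{j,v}(\langle a_s\rangle_s)=\langle a_{s^\frown v}\rangle_s,\qquad e_j=\lim_{v<\omega}e_{j,v}.
\]
Informally, $e_j$ appends an infinitely large entry to $z_j$.

\begin{lemma}\label{shift}
The map $e_j$ is tame and fixes every $z_j(k,w)$.
\end{lemma}

\begin{proof}
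Each $e_{j,v}$ is coherent, is the identity on $\B_{L\setminus\{j\}}$, and fixes $z_j(k,w)$ if $w\neq v$. So $e_j$ is coherent, satisfies (T1) and fixes $z_j(k,w)$. By \eqref{stems}, $E(e_j,F)\subseteq\{j\}$. It remains to check (T2) when $j\in\kappa^+\setminus X$ and $F$ is an array in $\B_L^X$. Then $e_{j,v}F=F$, and
\[
e_{j,v}(S_j(F))=S_j(F)\vee\bigvee_k\big([\,|z_j|=k\,]\wedge F(k,v)\big).
\]
The second terms on the right are pairwise disjoint as $v$ varies, so their limit is $0$. Hence $e_j(S_j(F))=S_j(F)=S_j(e_jF)$.
\end{proof}

The construction starts from a map which lengthens all the stems $z_\alpha$ at once.

\begin{lemma}\label{base}
There is a tame endomorphism $W_0$ of $\B_{\Lambda_0}$ with $W_0([\,|z_\alpha|>k\,])=[\,|z_\alpha|\geq k\,]$ for all $\alpha<\lambda$ and $k<\omega$.
\end{lemma}

\begin{proof}
For finite $u\subseteq\lambda$ let $e_u$ be the composition, in any order, of the maps $e_\alpha$ for $\alpha\in u$. Let $W_0=\lim_ue_u$. Both the required equation and the equation
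\begin{equation}\label{onestep}
W_0([\,s\subseteq z_\alpha\text{ and }|z_\alpha|=|s|+1\,])=[z_\alpha=s]
\end{equation}
hold for $e_u$ as soon as $\alpha\in u$, so they hold for $W_0$. By Lemma \ref{closure} only (T3) needs proof.

For $\alpha\neq\gamma$ let $q_{\alpha,\gamma}$ be the event that $z_\alpha$ and $z_\gamma$ are nonempty and have the same last entry. The elements $e_{\alpha,v}(q_{\alpha,\gamma})$ are pairwise disjoint, so $e_\alpha(q_{\alpha,\gamma})=0$. The same holds for $e_\gamma$, and all other $e_\beta$ fix $q_{\alpha,\gamma}$. Thus $W_0(q_{\alpha,\gamma})=0$.

Fix an array $F$. By (T1) we have $S_\alpha(W_0F)\leq W_0(S_\alpha(F))$. So if $\alpha\in E(W_0,F)$, then for some $k$ the element
\[
b_{\alpha,k}=[\,|z_\alpha|=k\,]\wedge W_0(S_\alpha(F))\wedge\neg S_\alpha(W_0F)
\]
is nonzero. Put $c_{\alpha,k}=[\,|z_\alpha|=k+1\,]\wedge\bigvee_v(z_\alpha(k,v)\wedge F(k,v))$. For $s$ of length $k$ we have
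\[
[\,s\subseteq z_\alpha\text{ and }|z_\alpha|=k+1\,]\wedge S_\alpha(F)\ \leq\ c_{\alpha,k}\vee\bigvee_{n<k}F(n,s(n)).
\]
Applying $W_0$ and using \eqref{onestep} gives $[z_\alpha=s]\wedge b_{\alpha,k}\leq W_0(c_{\alpha,k})$. Hence $b_{\alpha,k}\leq W_0(c_{\alpha,k})$. But $c_{\alpha,k}\wedge c_{\gamma,k}\leq q_{\alpha,\gamma}$, so for fixed $k$ the elements $b_{\alpha,k}$ are pairwise disjoint. By the ccc, $E(W_0,F)$ is countable.
\end{proof}

The next two lemmas extend a tame endomorphism along the iteration.

\begin{lemma}\label{extend}
Let $W$ be a tame endomorphism of $\B_L$, let $L'=L\cup\{j\}$ with $j\notin L$, and let $X_*=\tr(j)\cap\kappa^+$. Let $\mathcal O$ be a set of at most $\nu$ pairs $(a,o)$ of elements of $\B_{L'}^{X_*}$. Suppose that for every finite $u\subseteq\mathcal O$,
\[
\bigwedge_{(a,o)\in u}a\ \leq\ W\Big(\pi_L\Big(\bigwedge_{(a,o)\in u}o\Big)\Big).
\]
Then $W$ extends to a tame endomorphism $W'$ of $\B_{L'}$ with $a\leq W'(o)$ for all $(a,o)\in\mathcal O$.
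\end{lemma}

\begin{proof}
For finite $u\subseteq\mathcal O$ let $o_u=\bigwedge_{(a,o)\in u}o$. By \eqref{correct} we may apply Lemma \ref{retraction} with $\Phi=\{o_u\vee\neg\pi_L(o_u)\}$. This gives a coherent retraction $\rho_u:\B_{L'}\to\B_L$ with $\rho_u(o_u)\geq\pi_L(o_u)$. For finite sets $u\subseteq w\subseteq\mathcal O$ put
\[
a_{u,w}=\bigwedge_{(a,o)\in u}a\ \wedge\bigwedge_{(a,o)\in w\setminus u}\neg a,\qquad
W_w(x)=\bigvee_{u\subseteq w}a_{u,w}\wedge W\rho_u(x).
\]
For fixed $w$ the $a_{u,w}$ form a finite partition of unity, so $W_w$ is a homomorphism extending $W$. To see that it is coherent, let $X\in\X$. If $X_*\subseteq X$, then all $a_{u,w}$ lie in $\B_{L'}^X$. If not, then $\B_{L'}^X=\B_L^X$. Also $E(W_w,F)\subseteq\bigcup_{u\subseteq w}E(W\rho_u,F)$, so $W_w$ is tame.

If $(a,o)\in u\subseteq w$, then $a_{u,w}\leq W(\pi_L(o_u))\leq W\rho_u(o)$. Taking the join over these $u$ gives $a\leq W_w(o)$ for all $(a,o)\in w$. So $W'=\lim_wW_w$ is as required.
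\end{proof}

\begin{lemma}\label{chain}
Let $\langle L_\gamma\mid\gamma<\delta\rangle$ be increasing, with $\delta$ a limit ordinal and union $L$. If $W_\gamma$ are tame endomorphisms of $\B_{L_\gamma}$ which extend one another, then they have a common extension to a tame endomorphism of $\B_L$.
\end{lemma}

\begin{proof}
If $\delta$ has uncountable cofinality, take the union. By the ccc every array in $\B_L$ lies in some $\B_{L_\gamma}$, and every array in $\B_L^X$ lies in some $\B_{L_\gamma}^X$, so the union is total and tame. Otherwise take an increasing cofinal sequence $\langle\gamma_n\mid n<\omega\rangle$ and coherent retractions $\rho_n:\B_L\to\B_{L_{\gamma_n}}$, and use $\lim_nW_{\gamma_n}\rho_n$.
\end{proof}

For an endomorphism $W$ of $\B_L$, let $\Fix(W)$ be the subalgebra $\{a\mid W(a)=a\}$. We will often use the following observation about sets $D\subseteq\Fix(W)$:
\begin{equation}\label{predense}
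\text{if $W^n(\textstyle\bigvee D)=1$ for some $n\geq0$, then $D$ is predense in $\Fix(W)$.}
\end{equation}
Indeed, if $a\in\Fix(W)$ is disjoint from all members of $D$, then $a=W^n(a\wedge\bigvee D)=0$.

\begin{lemma}\label{bar}
Let $W$ be a tame endomorphism of $\B_L$. Then $\Fix(W)$ is a complete Boolean algebra in its own right. There is a tame endomorphism $\overline W$ of $\B_L$ which is the identity on $\Fix(W)$ and satisfies $\overline W(\bigvee D)=1$ for every $D$ which is predense in $\Fix(W)$.
\end{lemma}

\begin{proof}
Given $D\subseteq\Fix(W)$, let $a_0=\bigvee D$ and $a_{\gamma+1}=W(a_\gamma)$, and take joins at limit ordinals. Since $a_0\leq W(a_0)$, this sequence increases. By the ccc it is constant from some countable ordinal on. Its final value is the least fixed point above $a_0$, which is the supremum of $D$ in $\Fix(W)$.

Let $W^0$ be the identity, $W^{\gamma+1}=WW^\gamma$, and $W^\delta=\lim_{\gamma<\delta}W^\gamma$ for limit $\delta\leq\omega_1$. These maps are tame and fix $\Fix(W)$ pointwise. By induction $W^\gamma(a_0)\geq a_\gamma$. Hence $\overline W=W^{\omega_1}$ works.
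\end{proof}

\subsection{Adding Dominating, Cohen and Random Reals}

We now prove Proposition \ref{big}. By recursion on $\xi<\kappa$ we define increasing closed sets $\Lambda_\xi$ and tame endomorphisms $W_\xi$ of $\B_{\Lambda_\xi}$, starting with Lemma \ref{base}. Put $\A_\xi=\Fix(W_\xi)$. For $\eta<\xi$ we maintain that
\begin{equation}\label{invariant}
\A_\eta\subseteq\A_\xi,\text{ and }W_\xi(\textstyle\bigvee D)=1\text{ for every $D$ predense in }\A_\eta.
\end{equation}
By \eqref{predense} this makes $\A_\eta$ a complete subalgebra of $\A_\xi$. Boolean values in the algebras $\A_\xi$ are written $\|\cdot\|$.

At a limit stage $\xi$, let $\Lambda_\xi=\bigcup_{\eta<\xi}\Lambda_\eta$. Choose coherent retractions $\rho_\eta:\B_{\Lambda_\xi}\to\B_{\Lambda_\eta}$ and put $W_\xi=\lim_{\eta<\xi}W_\eta\rho_\eta$. This map is tame, and \eqref{invariant} holds because the relevant sequences are eventually constant.

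At a successor stage, $W_{\xi+1}$ will extend $\overline W_\xi$, which guarantees \eqref{invariant}. We obtain it by performing the steps below one after another in some well-order, beginning with the dominating step and using Lemma \ref{chain} at limits. Each step adds one index. In describing a step, $L$ is the current index set and $W\supseteq\overline W_\xi$ is the current endomorphism. Since the maps extend one another, anything fixed after a step belongs to $\A_{\xi+1}$.

\medskip
\noindent\emph{The dominating step.}
Add a stem index $j$ with empty memory. Let $\widetilde W$ act on the new algebra, which consists of the families $\langle a_s\mid s\in\omega^{<\omega}\rangle$ in $\B_{\Lambda_\xi}$, by applying $\overline W_\xi$ to each component. It is tame, because $E(\widetilde W,F)$ is contained in the union of the sets $E(\overline W_\xi,F_s)$ over the components $F_s$ of $F$. By Lemma \ref{shift}, $W'=\widetilde We_j$ is a tame extension of $\overline W_\xi$ which fixes all $z_j(k,v)$. Moreover $(W')^{k+1}(\bigvee_vz_j(k,v))=1$. By \eqref{predense}, the equations
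\[
\|\dot d_\xi(k)=v\|=z_j(k,v)
\]
define an $\A_{\xi+1}$-name for an element of $\baire$.

Let $\dot x$ be an $\A_\xi$-name for an element of $\baire$, and for $n<\omega$ put
\[
b^n=\bigvee_{k\geq n}\bigvee_vz_j(k,v)\wedge\|\dot x(k)>v\|.
\]
Each component $b^n_s$ is a finite join of elements of $\A_\xi$. By the definition of $e_j$,
\[
b^n_s\ \leq\ (e_j(b^n))_s\ \leq\ b^n_s\vee\bigwedge_v\|\dot x(|s|)>v\|.
\]
The map $\overline W_\xi$ sends the last meet to $0$, so $W'(b^n)=b^n$. Thus $b^n$ belongs to $\A_{\xi+1}$, and it is above $\|\exists k\geq n\ \dot x(k)>\dot d_\xi(k)\|$. As $b^n\leq[\,|z_j|>n\,]$, we have $\bigwedge_nb^n=0$. Therefore $\Vdash\dot x\leq^*\dot d_\xi$.

\medskip
\noindent\emph{The Cohen steps.}
There is one such step for every $X\in[\kappa^+]^{<\kappa}$ and every set $\mathcal U$ of at most $\nu$ many $\A_\xi$-names for dense open subsets of $\omega^{<\omega}$ such that all values $\|s\in\dot U\|$, for $\dot U\in\mathcal U$, lie in $\B_{\Lambda_\xi}^X$. We may assume that $\mathcal U$ contains the sets $\{s\mid |s|>k\}$. Add a stem index $j$ with memory $X$, and put
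\[
o_{\dot U}=\bigvee_s[z_j=s]\wedge\|s\in\dot U\|.
\]
We apply Lemma \ref{extend} to the pairs
\[
(1,o_{\dot U})\quad\text{and}\quad\big([z_j=s],\ [s\subseteq z_j]\wedge\neg[s^\frown v\subseteq z_j]\big),
\]
where $\dot U\in\mathcal U$, $s\in\omega^{<\omega}$ and $v<\omega$. To check its hypothesis, take finitely many pairs whose first coordinates have nonzero meet. They involve names $\dot U_1,\dots,\dot U_n$, at most one $s$, and finitely many $v$. Let $s$ be arbitrary if none is involved, and choose $w$ different from all these $v$. The projection of the meet of the second coordinates is at least
\[
\bigvee_{s'\supseteq s^\frown w}\|s'\in\dot U_1\cap\dots\cap\dot U_n\|.
\]
This is the join of a predense subset of $\A_\xi$, so $W$ sends it to $1$.

Let $W'$ be the resulting extension. The pairs of the second kind show that $[z_j=s]$ is below $W'([s'\subseteq z_j])$ if $s'\subseteq s$, and disjoint from it otherwise. So $W'$ fixes each $[s'\subseteq z_j]$. Let $\dot y$ be the $\A_{\xi+1}$-name for the union of those $s$ for which $[s\subseteq z_j]$ is in the generic filter. Since $W'(o_{\dot U})=1$, the elements $[s\subseteq z_j]\wedge\|s\in\dot U\|$ form a predense set by \eqref{predense}. Hence $\dot y$ is forced to be an element of $\baire$ with an initial segment in each $\dot U\in\mathcal U$.

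\medskip
\noindent\emph{The random steps.}
These need some preparation. Let $\mathcal B_\xi$ be the Boolean algebra of $\A_\xi$-names for Borel subsets of $2^\omega$, modulo forced equality. We regard $\mathcal B_\eta$ as a subalgebra of $\mathcal B_\xi$ for $\eta<\xi$. If $G$ is generic for the \emph{ambient} algebra $\B_{\Lambda_\xi}$, then $G\cap\A_\xi$ is an ultrafilter. Therefore
\[
\mu_G(c)=\sup\{q\mid q\text{ is rational and }\|\mu(c)>q\|\in G\}
\]
is a finitely additive probability measure on $\mathcal B_\xi$. It extends the measures defined at earlier stages.

In $V[G]$ we choose Baire sets $Z_c\subseteq[0,1]^{\mathcal B_\xi}$ such that $c\mapsto Z_c$ is a homomorphism modulo null sets and $Z_c$ has product measure $\mu_G(c)$. For $c\in\bigcup_{\eta<\xi}\mathcal B_\eta$ we keep the Baire codes chosen earlier. The remaining sets are found by the usual recursion, adding one generator at a time. Namely, suppose $Z_b$ is defined for $b$ in a subalgebra and $c$ is new. The measure $Z_b\mapsto\mu_G(b\wedge c)$ is dominated by the product measure, so it has a Baire density $f$ with $0\leq f\leq1$ which depends only on coordinates used so far. Put $Z_c=\{w\mid w(c)\leq f(w)\}$. Then $Z_b\cap Z_c$ has measure $\mu_G(b\wedge c)$, so the map extends to the algebra generated by $c$ and the given subalgebra.

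Fix names $\dot Z_c$ for these codes. By the ccc, each is a $\B_{\Lambda_\xi[t]}$-name for some small $t$, and we then say that $t$ \emph{supports} $c$. Since the names are never changed, $t$ supports $c$ at all later stages too.

There is one random step for every small $t$ and every set $\mathcal U\subseteq\mathcal B_\xi$ of at most $\nu$ names for open sets, including all $O_s$, such that $t$ supports each member of $\mathcal U$. Add an index $j$ with memory $\Lambda_\xi[t]$ whose iterand is the measure algebra of $[0,1]^{\mathcal B_\xi}$. Let $\mathcal D$ be the subalgebra generated by $\mathcal U$. For $c\in\mathcal D$ the set $\dot Z_c$ has a $\B_{\Lambda_\xi[t]}$-name up to a null set. Let $o_c$ be the event that it belongs to the generic filter added at $j$. Then $c\mapsto o_c$ is a homomorphism, and
\begin{equation}\label{proj}
\pi_L(o_c)=[\mu_{\dot G}(c)>0]=\bigvee_{n\geq1}\|\mu(c)>1/n\|.
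\end{equation}
This is a join of fixed points of $W$, so $o_c\leq\pi_L(o_c)\leq W(\pi_L(o_c))$. Lemma \ref{extend}, applied to the pairs $(o_c,o_c)$, gives $W'$ with $o_c\leq W'(o_c)$ for all $c\in\mathcal D$. By taking complements we see that $W'$ fixes each $o_c$.

Define an $\A_{\xi+1}$-name $\dot r$ for an element of $2^\omega$ by $\|s\subseteq\dot r\|=o_{O_s}$. Let $c\in\mathcal U$. By \eqref{proj}, $\|O_s\subseteq c\|$ is disjoint from $o_{O_s\setminus c}$, so $\|s\subseteq\dot r\|\wedge\|O_s\subseteq c\|\leq o_c$. As $c$ names an open set, $\|\dot r\in c\|\leq o_c$.

Now suppose $c_k\in\mathcal U$ and $\Vdash\mu(c_k)\leq2^{-k}$ for $k<\omega$. Then $\dot Z_{c_k}$ has measure at most $2^{-k}$, so $\bigwedge_ko_{c_k}=0$. Hence $\Vdash\dot r\notin\bigcap_kc_k$.

\medskip
This completes the recursion.

\begin{proof}[Proof of Proposition \ref{big}]
Let $\Lambda=\bigcup_{\xi<\kappa}\Lambda_\xi$ and $\A=\bigcup_{\xi<\kappa}\A_\xi$. As a subalgebra of $\B_\Lambda$, the algebra $\A$ is ccc. Since $\kappa$ is regular and uncountable, it follows that $\A$ is complete, that each $\A_\xi$ is a complete subalgebra of it, and that every name for a real is an $\A_\xi$-name for some $\xi$. The dominating steps now give (a).

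For (b), define $\dot g_\alpha$ by $\|\dot g_\alpha(k)=v\|=z_\alpha(k,v)$. By Lemma \ref{base} and \eqref{predense}, this is an $\A_0$-name for an element of $\baire$. Let $\dot x$ be an $\A_\xi$-name. Put $F_n(k,v)=\|\dot x(k)=v\|$ for $k\geq n$ and $F_n(k,v)=0$ for $k<n$. Then $W_\xi F_n=F_n$. If $\alpha\notin\bigcup_nE(W_\xi,F_n)$, then each $S_\alpha(F_n)$ belongs to $\A_\xi$, and so
\[
\|\exists k\geq n\ \dot x(k)=\dot g_\alpha(k)\|\ \leq\ S_\alpha(F_n)\ \leq\ [\,|z_\alpha|>n\,].
\]
It follows that $\Vdash\dot x\neq^*\dot g_\alpha$. All the arrays $F_n$ lie in $\B_{\Lambda_\xi}^X$ for a single $X\in\X$, so (T2) and (T3) give (b).

For (c), view the Cohen real added at $\gamma$ as a sequence $\dot h_\gamma$ with $\dot h_\gamma(k)\in2^k$. By (T1) it has an $\A_0$-name. Let $\dot H_\gamma$ name the null set $\{x\in2^\omega\mid\exists^\infty k\ \dot h_\gamma(k)\subseteq x\}$. Given an $\A$-name $\dot x$ for an element of $2^\omega$, take a small $t$ such that all $\|s\subseteq\dot x\|$ lie in $\B_{\Lambda[t]}$. For each $k$, the values with $s\in 2^k$ form a finite partition of unity. If $\gamma\notin t$, then $\PP_{\Lambda[t]\cup\{\gamma\}}$ is the product of $\PP_{\Lambda[t]}$ and Cohen forcing. By density, for every $n$,
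\[
\bigvee_{k\geq n}\bigvee_{s\in2^k}[\dot h_\gamma(k)=s]\wedge\|s\subseteq\dot x\|=1.
\]
The terms of this join belong to $\A$, so they are predense in $\A$. Hence $\Vdash\dot x\in\dot H_\gamma$.

For (d), a name for a Borel meager set is covered by the sets of reals which miss one of countably many names for dense open subsets of $\omega^{<\omega}$. Label it with a pair $(\xi,X)$ such that these are $\A_\xi$-names whose values lie in $\B_{\Lambda_\xi}^X$. A name for a Borel null set is covered by some $\bigcap_kc_k$, where $c_k$ names an open set of measure at most $2^{-k}$. Label it with a pair $(\xi,t)$ such that all $c_k$ are in $\mathcal B_\xi$ and $t$ supports all $c_k$ and all $O_s$.

If at most $\nu$ names have labels below $(\xi,X)$, respectively $(\xi,t)$, then one of the Cohen, respectively random, steps leading from $\xi$ to $\xi+1$ gives a real outside their union. This remains true after adding any one name to the family, since $T_\I$ is directed. So the complement of the union is forced not to belong to $\I$. Finally, (b) and the case $l=3$ of (c), together with the ccc, show that every set of fewer than $\nu$ reals in the extension is meager and null. This proves (d).
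\end{proof}

\section{Consistency Results}

We prove Theorem \ref{general} in two further steps. First we pass to a complete subalgebra of $\A$ to get the right values of $\cov(\Me)$ and $\non(\Me)$. Then we add Cohen subsets of $\theta_1$, $\theta_2$ and $\theta_3$ to separate the dominating numbers.

\subsection{Restricting to Submodels}

For $\I\in\{\Me,\Null\}$ let $D_\I=\omega_1\times\tau\times T_\I$. These directed sets are always computed in the ground model. The proof of the next result uses the method of \cite{GKMS}.

\begin{proposition}\label{small}
There is a ccc forcing $\PP$ of size $\nu$ which forces $\mfc=\nu$ and the following statements.
\begin{enumerate}
\item $\mfb=\mfd=\kappa$.
\item For $\theta=\aleph_1$ and for $\theta=\tau$, there is a sequence $\langle y_\eta\mid\eta<\theta\rangle$ such that every $x\in\baire$ satisfies $x\neq^*y_\eta$ for all sufficiently large $\eta$.
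\item There is a $(\kappa^+,\kappa)$-Rothberger family for $\Me$, and for $l=1,2,3$ there is a $(\nu_l,\theta_l)$-Rothberger family for $\Null$.
\item For $\I\in\{\Me,\Null\}$ there are sets $Y^\I_s\in[\baire]^\nu$, for $s\in D_\I$, such that every member of $\I$ is disjoint from $Y^\I_s$ for all sufficiently large $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify names for reals and for Borel codes with countable families of elements of $\A$. All models below are elementary in a sufficiently large $H(\Theta)$ equipped with a well-order, and contain the objects of Proposition \ref{big} as elements.

Using $\GCH$, choose an increasing chain $\langle M_i\mid i<\omega_1\rangle$ of models of size $\nu^+$, closed under $\nu$-sequences, with $\nu^+\subseteq M_0$ and $M_i\in M_{i+1}$. Then choose an increasing chain $\langle N_\eta\mid\eta<\tau\rangle$ of models of size $\nu$, closed under countable sequences, with $\nu\subseteq N_0$, $\langle M_i\mid i<\omega_1\rangle\in N_0$ and $N_\eta\in N_{\eta+1}$. Put
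\[
K=\bigcup_{i<\omega_1}M_i\cap\bigcup_{\eta<\tau}N_\eta,\qquad\PP=\A\cap K.
\]
The model $K$ is elementary, has size $\nu$ and is closed under countable sequences. By the ccc, $\PP$ is a complete subalgebra of $\A$, and its names for reals are exactly the $\A$-names for reals in $K$. In particular $\PP$ forces $\mfc\leq\nu$. Borel statements about these names are absolute between the two extensions.

The sets $\kappa$, $C_l$ and $T_\I$ have size at most $\nu$, so they are contained in $K$. Thus (1) follows from Proposition \ref{big}(a). Statement (3) follows from (b) and (c), using the meager sets $\{x\mid x\neq^*g_\alpha\}$ for $\alpha<\kappa^+$.

For (2), let $\alpha_i$ be the least ordinal outside $\bigcup\{E(\dot x)\mid\dot x\in M_i\}$. This union has size at most $\nu^+$, so $\alpha_i<\lambda$. Also $\alpha_i\in M_{i+1}\cap N_0\subseteq K$. Every name in $K$ belongs to $M_i$ for all sufficiently large $i$, so the reals $g_{\alpha_i}$ work for $\theta=\aleph_1$. Similarly, let $\beta_\eta$ be the least ordinal outside $\bigcup\{E(\dot x)\mid\dot x\in N_\eta\}$. Then $\beta_\eta<\nu^+$, so $\beta_\eta\in M_0\cap N_{\eta+1}$. The reals $g_{\beta_\eta}$ work for $\theta=\tau$.

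For (4), let $s=(i,\eta,t)\in D_\I$. The set $M_i\cap N_\eta$ belongs to $M_i$ by closure under $\nu$-sequences, and to $N_{\eta+1}$ by elementarity. So it belongs to $K$. Hence so does the family of those names in $M_i\cap N_\eta$ for Borel sets in $\I$ whose label is at most $t$. By (d) and elementarity, $K$ contains a $\nu$-sequence of names for distinct reals outside the union of this family. Each term of this sequence is in $K$. Let $Y^\I_s$ be the set of these reals. Every $\PP$-name for a Borel set in $\I$ belongs to the family in question for all sufficiently large $s$. This gives (4), and also $\mfc=\nu=|\PP|$.
\end{proof}

\subsection{Computing the Twelve Cardinals}

\begin{proof}[Proof of Theorem \ref{general}]
For $l=1,2,3$ let $\mathbb C_l$ be the ground model forcing which adds $\delta_l$ functions from $\theta_l$ to $\theta_l$ with conditions of size less than $\theta_l$. Let $V^*$ be an extension by
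\[
\PP\times\mathbb C_1\times\mathbb C_2\times\mathbb C_3.
\]
For any infinite regular $\theta$, the product of $\PP$ with those $\mathbb C_l$ for which $\theta_l\leq\theta$ is $\theta^+$-cc. The product of the remaining factors is closed under descending $\theta$-sequences. By Easton's lemma \cite[Lemma 15.19]{Je}, every $\theta$-sequence of ordinals in $V^*$ lies in the extension by the first of these products. This has three consequences:
\begin{itemize}
\item cofinalities are preserved;
\item every set of $\theta$ ordinals in $V^*$ is covered by a ground model set of size $\theta$;
\item $V^*$ has the same reals as the extension by $\PP$.
\end{itemize}
So all statements of Proposition \ref{small} hold in $V^*$, where we now work.

Write $R_1,R_2,R_3$ for $\in^*,\leq^*,\neq^*$. We first check that $\mfb(R_l)=\theta_l$. Proposition \ref{small}(2) gives an $(\aleph_1,\aleph_1)$-Rothberger family and a $(\tau,\tau)$-Rothberger family for $\Me$. Hence $\add(\Null)=\cov(\Me)=\aleph_1$ and $\non(\Me)\geq\tau$. Choose a point $x_s\in Y_s^\Me$ for each $s\in D_\Me$. These points form a nonmeager set and $|D_\Me|=\tau$, so $\non(\Me)=\tau$. Finally $\mfb=\kappa$.

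\medskip
\noindent\emph{The dominating numbers.}
Fix $l$ and $\I$. In the extension by $\PP$, choose an $R_l$-unbounded set $\{r_i\mid i<\theta_l\}$. In the same model choose pairwise distinct points $w_{A,\gamma}\notin A$, for Borel $A\in\I$ and $\gamma<\theta_l$. This is possible because the complement of each such $A$ has size $\mfc$. Let $u_\zeta:\theta_l\to\theta_l$, for $\zeta<\delta_l$, be the functions added by $\mathbb C_l$, and let $f_\zeta$ satisfy
\[
f_\zeta(w_{A,\gamma})=r_{u_\zeta(\gamma)}.
\]
Any potential bound $g$ is coded by a subset of $\nu$. By the chain condition it lies in the extension by $\PP$ and at most $\nu$ coordinates of the other factors. Suppose $\zeta$ is not among these coordinates. By genericity, for every $A$ there is $\gamma$ such that $r_{u_\zeta(\gamma)}$ is not $R_l$-bounded by $g(w_{A,\gamma})$. So $g$ does not bound $f_\zeta$ modulo $\I$. Thus each $g$ bounds at most $\nu$ of the functions $f_\zeta$, and therefore
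\begin{equation}\label{generic}
\mfb((R_l)_\I)\leq\nu^+\qquad\text{and}\qquad\mfd((R_l)_\I)\geq\delta_l.
\end{equation}

Counting names gives $2^\mfc=\delta_1$, so $\mfd(\in^*_\I)=\delta_1$. Now let $l$ be $2$ or $3$. By Proposition \ref{small}(1) and (2), there is a $\theta_l$-sequence of reals such that each real is $R_l$-bounded by all sufficiently late terms. Hence $\mfd((R_l)_\I)$ is at most the cofinality of the set of functions $\nu\to\theta_l$ under the pointwise order.

Let $V_l$ be the extension of the ground model by $\prod_{k\geq l}\mathbb C_k$. In $V_l$ we have $2^\nu=\delta_l$. By the closure of this product, the product of the other factors is still $\theta_{l-1}^+$-cc in $V_l$, hence $\theta_l$-cc. So every function $\nu\to\theta_l$ in $V^*$ is pointwise bounded by one in $V_l$. It follows that $\mfd((R_l)_\I)=\delta_l$.

\medskip
\noindent\emph{The bounding numbers.}
All nine lower bounds follow from Fact \ref{known}. For $\Kb$ use $\mfb(R)\leq\mfb(R_\Kb)$ and the $(\kappa,\kappa)$-Rothberger family of Remark \ref{scale}. For $\Me$ use the families of types $(\aleph_1,\aleph_1)$, $(\kappa^+,\kappa)$ and $(\tau,\tau)$. For $\Null$ use the families of types $(\nu_l,\theta_l)$.

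Two upper bounds are already available. We have $\mfb(\in^*_\Kb)=\aleph_1$ by Fact \ref{known}, since $\add(\Null)<\mfd$. We have $\mfb(\neq^*_\Null)\leq\nu^+$ by \eqref{generic}. The other seven come from Lemma \ref{upper}. In each application, $\sigma$ is the successor of a regular cardinal and $\sigma\leq\mfc$.

For $\Kb$, hypothesis (1) of the lemma holds by Remark \ref{scale}. Taking $\sigma=\kappa^+$ gives $\mfb(\leq^*_\Kb)\leq\kappa^+$. Next write $D_\Me$ as $D'\times\tau$, where $|D'|=\kappa^+<\tau$. For every $y$ the set $\{x\mid x\neq^*y\}$ is meager, so there is $i\in D'$ such that $x_{(i,\eta)}$ lies outside it for all sufficiently large $\eta$. This is hypothesis (2) with $\sigma=\tau$, and so $\mfb(\neq^*_\Kb)\leq\tau$.

In the remaining five cases $\mfb(R)<\sigma$, and we take $\mathcal Y=\{Y_s^\I\mid s\in D_\I\}$. The table lists factors of $D_\I$ which have size less than $\sigma$, by $\GCH$ in the ground model.
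\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
R_\I&\sigma&\text{factors of size less than }\sigma\\ \hline
\in^*_\Me&\aleph_2&\omega_1\\
\in^*_\Null&\nu_1^+&\omega_1,\ [C_1]^{<\aleph_1}\\
\leq^*_\Me&\kappa^{++}&\text{all except }\tau\\
\leq^*_\Null&\nu_2^+&\text{all except }\tau\text{ and }[C_3]^{<\tau}\\
\neq^*_\Me&\tau^+&\text{all}
\end{array}
\]
In each factor not listed, every subset of size at most $\mfb(R)$ is bounded. This is clear in the ground model, and it persists to $V^*$ by the covering property above.

Given $\langle A_\xi\mid\xi<\sigma\rangle$ in $\I$, choose $s_\xi\in D_\I$ such that $A_\xi\cap Y_s^\I=\emptyset$ for all $s\geq s_\xi$. There is $Z\in[\sigma]^\sigma$ on which the listed coordinates of $s_\xi$ are constant. If $Z'\subseteq Z$ has size at most $\mfb(R)$, then $\{s_\xi\mid\xi\in Z'\}$ has an upper bound $s$, and $Y_s^\I$ is disjoint from $\bigcup_{\xi\in Z'}A_\xi$. So Lemma \ref{upper} gives $\mfb(R_\I)\leq\sigma$ in all five cases. This completes the proof of Theorem \ref{general}, and with it that of Theorem \ref{main}.
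\end{proof}

\section{Conclusion and Questions}

Together with \cite[Main Theorem 1.4]{BS}, Theorem \ref{main} shows that the largest number of values which Switzer's 18 cardinals can take is exactly twelve. We have not determined all the ways in which this maximum can be attained. For example, the models of Theorem \ref{general} satisfy $\mfb(R_\Me)\leq\mfb(R_\Null)$ for every $R$, whereas the reverse strict inequalities hold in the random model \cite{BS}.

\begin{question}
In which linear orders can the twelve cardinals be pairwise different?
\end{question}

By Proposition \ref{necessary} and its proof, the least of twelve distinct values must be $\add(\Null)$. In our models this cardinal is $\aleph_1$.

\begin{question}
Can the twelve cardinals be pairwise different while $\add(\Null)>\aleph_1$?
\end{question}

\end{document}
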